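\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\fH}{\mathscr{H}}
\newcommand{\eH}{\widehat{\mathscr{H}}}
\newcommand{\pH}{\widehat{\mathscr{H}}^{+}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[$W$-graph versions of $k$-atoms]{$W$-graph versions of $k$-atoms and the decomposition of the cyclage graph}
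\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blasiak realized the Garsia--Procesi modules as cellular subquotients $\R_\mu$ of the extended affine Hecke algebra and conjectured that $k$-atoms can be realized in the same way. We show that every Catalan function of partition weight, and in particular every $k$-Schur function, is the Frobenius series (with the grading reversed) of a cellular submodule of some $\R_\mu$. We call the submodules for $k$-Schur functions $k$-atoms. Our main result is that for $\mu_1\le k$, the module $\R_\mu$ has a cellular filtration whose subquotients are isomorphic to $k$-atoms as modules with basis, and that each $k$-atom is filtered in the same way by $(k+1)$-atoms. Consequently the cyclage graph decomposes into isomorphic copies of atoms. This proves the decomposition conjectured by Lapointe, Lascoux, and Morse, with these cellular atoms in place of their tableau atoms. The proof combines a compatibility between Demazure functors and canonical bases with a cotransition rule for a new family of modules indexed by affine permutations.
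\end{abstract}

\maketitle

\section{Introduction}

The ring of coinvariants $\CC[y_1,\ldots,y_n]/(e_1,\ldots,e_n)$ contains one $\Sn$-irreducible for each standard Young tableau of size $n$, in degree equal to its cocharge. Lapointe, Lascoux, and Morse \cite{LLM} found that these tableaux seem to group themselves into larger pieces. For each $k$ they defined sets of tableaux, called atoms, indexed by the partitions $\lambda$ with $\lambda_1\le k$. They conjectured that if $\mu_1\le k$, then the cyclage graph on tableaux of content $\mu$ splits into subgraphs, each a copy of the cyclage graph of an atom \cite[\S5]{LLM}. The generating functions of the atoms were the first version of the $k$-Schur functions.

Blasiak proposed to explain this with canonical bases. In \cite{B1} he began to build a $W$-graph model of the polynomial ring, and named modules for the atoms as one of its aims. In \cite{B2} he showed that the coinvariants and their Garsia--Procesi quotients have $u$-analogues $\R_{1^n}$ and $\R_\mu$ that are cellular subquotients of the positive part $\pH$ of the extended affine Hecke algebra. Their cells are labeled by tableaux, and an element $\pi\in\pH$ acts on cells by cocyclage. He conjectured that the atoms, and the catabolizable tableaux of Shimozono and Weyman \cite{SW}, also have cellular counterparts, and that copies of an atom are isomorphic as cellular subquotients.

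Much has since been learned about the symmetric functions involved. Following Chen and Haiman \cite{C}, the $k$-Schur functions $s^{(k)}_\lambda$ are now viewed as members of the family of Catalan functions $H(\Psi;\mu)$. Blasiak, Morse, Pun, and Summers proved that $s^{(k)}_\lambda$ is $(k+1)$-Schur positive \cite{BMPS1} and that the Hall--Littlewood polynomial $H_\mu$ is $k$-Schur positive for $\mu_1\le k$ \cite{BMPS2}. Blasiak, Morse, and Pun \cite{BMP} identified Catalan functions with characters of generalized Demazure crystals. Kato \cite{Kato} lifted the two positivity theorems to filtrations of modules over $\CC\Sn\ltimes\CC[y_1,\ldots,y_n]$. These results concern characters, crystals, or modules at $u=1$. They do not say that the pieces are spanned by Kazhdan--Lusztig basis elements, or that two pieces with the same character have the same $W$-graph or the same cyclage graph.

We prove these statements here. Theorem \ref{t Catalan} gives, for every root ideal $\Psi$ and partition $\mu$, a cellular submodule of $\R_\mu$ with Frobenius series
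\[ t^{n(\mu)}H(\Psi;\mu)(x;t^{-1}),\qquad n(\mu)=\textstyle\sum_i(i-1)\mu_i. \]
This includes the functions of Shimozono and Weyman. When $H(\Psi;\lambda)=s^{(k)}_\lambda$, we call the submodule the \emph{$k$-atom} $\A^k_\lambda$. Our main result, Theorem \ref{t main}, states that $\R_\mu$ has a cellular filtration by copies of $k$-atoms whenever $\mu_1\le k$, and that every $k$-atom has a cellular filtration by copies of $(k+1)$-atoms. A copy has the same descent sets, edge weights, and action of $\pi$ as the original. Thus the standard tableaux of size $n$ carry a chain of partitions, one for each $k$, running from a single block to singletons, in which every block of the $k$-th partition is a copy of the cyclage graph of a $k$-atom (Corollary \ref{c cyclage}). We do not prove that the tableaux labeling $\A^k_\lambda$ correspond to the particular sets defined by katabolism in \cite{LLM}.

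Sections \ref{s functors} and \ref{s bases} are general. The first collects facts about Demazure functors, and the second shows that these functors preserve quotients of $U^+$ that inherit its canonical basis, together with filtrations by such quotients. The rank one input is a lemma of Kashiwara \cite{Kas}. In \S\ref{s words} we attach a module to each affine permutation with blanks inserted. These modules are affine relatives of the Schubert modules of Kra\'skiewicz and Pragacz \cite{KP}, whose connection with Demazure operators goes back to Magyar \cite{M}. Section \ref{s branching} is the core of the argument. It proves a version for these modules of the cotransition formula for Schubert polynomials \cite{Kn}, and deduces a branching rule. We pass to Catalan functions in \S\ref{s Catalan}, using the operator formula of \cite{BMP}, and to the Hecke algebra in \S\ref{s Hecke}.

\section{Demazure functors}
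\label{s functors}

\subsection{}
Fix $n\ge1$ and put $\ell=2n+1$. Let $U$ be the quantum enveloping algebra of $\widehat{\mathfrak{sl}}_\ell$ over $\QQ(u)$, with generators $E_i,F_i$ for $i\in\ZZ/\ell$. Write $U^+$ for the subalgebra generated by the $E_i$, and $U_i$ for the copy of quantum $\mathfrak{sl}_2$ at the node $i$. Our weight lattice $X$ is generated by $\Lambda_0$, $\delta$, and $\epsilon_j$ ($j\in\ZZ$), subject to $\epsilon_{j+\ell}=\epsilon_j-\delta$. Put
\[ \alpha_i=\epsilon_i-\epsilon_{i+1},\qquad \Lambda_j=\Lambda_{j-1}+\epsilon_j,\qquad x_j=e^{\epsilon_j},\qquad t=e^{-\delta}. \]
The coroots are given by $\langle h_i,\Lambda_j\rangle=1$ if $i\equiv j$ mod $\ell$, and $0$ otherwise. A weight is dominant if it pairs nonnegatively with every $h_i$.

Until \S\ref{s Hecke}, a \emph{module} is an $X$-graded $U^+$-module, finite-dimensional unless we say otherwise. The trivial module of weight $0$ is $\one$. The \emph{twist} $e^\gamma M$ is $M$ with $\gamma$ added to all weights. The functor $\Phi$ transports modules along the rotation $E_i\mapsto E_{i+1}$, $\Lambda_j\mapsto\Lambda_{j+1}$, so that $\Phi x_j=x_{j+1}\Phi$. The symbol $\cong$ allows a twist by a power of $t$.

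\subsection{}
For a module $M$, the induced module $\operatorname{Ind}_iM=\bigoplus_{a\ge0}F_i^{(a)}\otimes M$ carries actions of $U^+$ and $U_i$. For $m$ of weight $\gamma$,
\be\label{e ind}
E_j(F_i^{(a)}\otimes m)=F_i^{(a)}\otimes E_jm+\delta_{ij}\,[\langle h_i,\gamma\rangle-a+1]\,F_i^{(a-1)}\otimes m .
\ee
The \emph{Demazure functor} $D_i$ \cite{J1,APW} takes $M$ to the largest finite-dimensional $U_i$-quotient of $\operatorname{Ind}_iM$. For any large $r$, the kernel of the quotient map is spanned by the $E_i^az$ with $z$ of $h_i$-weight at most $-r$. The Serre relations put $E_jE_i^a$ in the span of $E_i^aE_j$ and $E_i^{a-1}E_jE_i$ for $j\ne i$, so this kernel is $U^+$-stable. Thus $D_iM$ is a module, with a natural map $\iota:M\to D_iM$.

Decompose $M$ into graded Jordan blocks for $E_i$. The \emph{$i$-center} of a block is the average of its $h_i$-weights. We call $M$ \emph{$i$-acyclic} if all its $i$-centers are at least $-1$, and \emph{$i$-symmetric} if they are all $0$. Put
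\[ \chi_i(M)=\sum_\gamma(\langle h_i,\gamma\rangle+1)\dim M_\gamma,\qquad d_if=\frac{f-e^{-\alpha_i}s_if}{1-e^{-\alpha_i}}. \]

\begin{lemma}\label{l blocks}
We have $\dim D_iM\ge\chi_i(M)$. If $M$ is $i$-acyclic, then equality holds and $\ch D_iM=d_i\ch M$. The map $\iota$ is injective if and only if all $i$-centers are nonnegative, and bijective if and only if $M$ is $i$-symmetric.
\end{lemma}
\begin{proof}
Consider a block of size $m+1$ and center $c$; it contributes $(m+1)(c+1)$ to $\chi_i$. Maps from it to the irreducible $U_i$-module $V(j)$ correspond to vectors of weight $c-m$ killed by $E_i^{m+1}$. There is a line of such vectors if $|c-m|\le j\le c+m$ and $j\equiv c+m$ mod $2$, and there are none otherwise. So $D_i$ kills the block if $c<0$, and embeds it in $V(m)\otimes V(c)$ if $c\ge0$.
\end{proof}

The $i$-symmetric modules are therefore those on which $U_i$ acts, and by naturality of $\iota$, any map between them commutes with $F_i$. It follows that $\iota$ is universal among maps from $M$ to $i$-symmetric modules, that $D_i$ is right exact, and that $D_i^2\cong D_i$. Also, $D_i$ commutes with $e^\gamma$ if $\langle h_i,\gamma\rangle=0$, and
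\be\label{e vanish}
D_i\,e^\gamma M=0\quad\text{if $M$ is $i$-symmetric and }\langle h_i,\gamma\rangle<0.
\ee

The functor
\[ \theta_i:=x_{i+1}D_i \]
will be used throughout.

\begin{lemma}\label{l coker}
There is an exact sequence $M\xrightarrow{\iota}D_iM\to\theta_i\,x_i^{-1}M\to0$.
\end{lemma}
\begin{proof}
By \eqref{e ind}, the rule $F_i^{(a)}\otimes m\mapsto F_i^{(a-1)}\otimes m$ is an isomorphism of graded $U^+$-modules from $(\operatorname{Ind}_iM)/M$ to $x_{i+1}\operatorname{Ind}_i(x_i^{-1}M)$. Divide both sides by the submodule generated by the vectors of very low $h_i$-weight.
\end{proof}

\subsection{}
A \emph{generalized Demazure module} is one obtained from $\one$ by functors $D_i$ and twists by dominant weights. The next two results are known in substance (see \cite{LaLiM,J1,APW}). We include proofs to have them in the form needed.

\begin{proposition}\label{p gdm}
Let $M$ be a generalized Demazure module, built with the dominant weights $\gamma_1,\ldots,\gamma_r$ in this order. Then $M$ is isomorphic to the subspace of the tensor product $V(\gamma_r)\otimes\cdots\otimes V(\gamma_1)$ of integrable highest weight modules obtained as follows: replace each twist by tensoring on the left with a highest weight vector, and each $D_i$ by taking the $U_i$-span. In particular, $M\ne0$ and all centers of $M$ are nonnegative.
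\end{proposition}
\begin{proof}
We use Kashiwara's conventions for lower crystal bases, so that $E_j(v\otimes m)=v\otimes E_jm$ for $v$ of highest weight. The same recipe defines a subset $S$ of the tensor product crystal, with the $U_i$-span replaced by $S\mapsto\mathcal F_iS=\{\tilde f_i^ab: b\in S,\ a\ge0\}\setminus\{0\}$. Every such $S$ is a disjoint union of Demazure crystals and satisfies $\ch\mathcal F_iS=d_i\ch S$ (\cite{LaLiM,J2}; see \cite[\S2.2]{BMP}).

We show by induction that $M$ embeds as stated, and that its reduction in the crystal lattice is the span of $S$. Twists clearly preserve this property. If it holds for $M$, then $M$ has nonnegative centers, so $\dim D_iM=|\mathcal F_iS|$. The space $U_iM$ is stable under $\tilde f_i$, so its reduction contains $\mathcal F_iS$. Hence the surjection $D_iM\to U_iM$ is bijective, and the property holds for $D_iM$.
\end{proof}

\begin{lemma}\label{l braid}
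The functors $D_i$ satisfy the braid relations.
\end{lemma}
\begin{proof}
Let $D$ be $D_iD_jD_i$ if $i,j$ are adjacent and $D_iD_j$ if not. It is enough to show that $DM$ is $j$-symmetric, since then $M\to DM$ is universal among maps to modules that are both $i$- and $j$-symmetric. This involves only $E_i$ and $E_j$, so we work with the corresponding algebra of rank two, for which Proposition \ref{p gdm} holds with the same proof. Any weight vector of a module is the image of the lowest weight vector of some $e^\nu V(\lambda)$ with $\lambda,\nu$ dominant. So $M$ is the cokernel of a map between direct sums of such modules, and by right exactness we may assume $M=e^\nu V(\lambda)$. Then $DM$ is a generalized Demazure module with $s_j$-invariant character. Its $j$-centers are nonnegative and its $h_j$-weights sum to zero, so the centers vanish.
\end{proof}

We write $D_{w_0}$ for the composite along any reduced word of the longest element of $\mathcal S_\ell=\langle s_1,\ldots,s_{\ell-1}\rangle$.

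\begin{lemma}\label{l slide}
\textup{(i)} If $M$ is $i$-symmetric, then $D_iD_{i+1}x_{i+1}M\cong D_ix_{i+2}D_{i+1}M$.

\textup{(ii)} If $M$ is $(i+1)$-symmetric, then $D_{i+1}x_{i+1}^{-1}D_iM\cong D_{i+1}D_ix_i^{-1}M$.
\end{lemma}
\begin{proof}
For (i), apply $D_i$ to the sequence $x_{i+1}M\to D_{i+1}x_{i+1}M\to x_{i+2}D_{i+1}M\to0$ of Lemma \ref{l coker}. For (ii), apply $D_{i+1}x_{i+1}^{-1}$ to the sequence in that lemma as stated. In both cases the first term becomes zero by \eqref{e vanish}.
\end{proof}

\section{Canonical quotients of $U^+$}
\label{s bases}

\subsection{}
Suppose that a module has a distinguished basis of weight vectors. A subspace is \emph{based} if it is spanned by part of the basis. A map between two such modules is \emph{based} if it sends basis elements to basis elements or to $0$, and is injective on those it does not kill. A \emph{based filtration by} $Y_1,\ldots,Y_r$ is a filtration by based submodules whose subquotients admit based isomorphisms to $Y_1,\ldots,Y_r$, up to powers of $t$.

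A basis $\mathfrak b$ of weight vectors in a finite-dimensional $U_i$-module is \emph{$U_i$-canonical} if it satisfies the conditions of \cite[27.1.2]{L1}:
\begin{itemize}
\item its $\ZZ[u^{\pm1}]$-span is stable under the divided powers of $E_i$ and $F_i$;
\item the involution that fixes $\mathfrak b$ and inverts $u$ commutes with $E_i$ and $F_i$;
\item it determines a crystal basis at $u=\infty$.
\end{itemize}
These conditions pass to based submodules and their quotients. An element of the $\ZZ[u^{\pm1}]$-span that is fixed by the involution, lies in the crystal lattice, and has the same reduction as $b\in\mathfrak b$ must equal $b$. The first assertion of the next lemma is due to Kashiwara \cite[\S3]{Kas}.

\begin{lemma}\label{l span}
Let $V$ have a $U_i$-canonical basis $\mathfrak b$, and let $M\subseteq V$ be an $E_i$-stable based subspace. Then $U_iM$ is based. If $U_iM=V$, then $\mathfrak b$ is the only $U_i$-canonical basis of $V$ containing $\mathfrak b\cap M$.
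\end{lemma}
\begin{proof}
Take $b\in\mathfrak b\cap M$ of maximal $h_i$-weight, so that $E_ib=0$. Each nonzero $F_i^{(a)}b=\tilde f_i^ab$ lies in $\mathfrak b$ by the remark above, so $U_ib$ is based. Pass to $V/U_ib$ and induct on $\dim M$. This shows that $U_iM$ is based. It also shows that its $\ZZ[u^{\pm1}]$-form is spanned by the $F_i^{(a)}b$, and that its crystal consists of the nonzero reductions of the $\tilde f_i^ab$, where $b$ now ranges over $\mathfrak b\cap M$. By Nakayama's lemma, the $\tilde f_i^ab$ span its crystal lattice. So if $U_iM=V$, the set $\mathfrak b\cap M$ determines the integral form, the involution, and the crystal basis, and these determine $\mathfrak b$.
\end{proof}

\subsection{}
Let $\B$ be the canonical basis of $U^+$. A \emph{canonical quotient} is a module $U^+/I$, possibly zero, where the left ideal $I$ is spanned by a subset of $\B$. Its \emph{generator} $v$, the image of $1$, may have any weight. Its basis consists of the nonzero $bv$ with $b\in\B$.

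The generator spans the unique lowest weight space. Hence \emph{two canonical quotients that are isomorphic as modules admit a based isomorphism}. This is what lets us turn identities between functors into statements about bases.

\begin{proposition}\label{p canonical}
Let $M=U^+/I$ be a canonical quotient with generator $v$ of weight $\gamma$.

\textup{(i)} If $M$ is $i$-symmetric, then its basis is $U_i$-canonical.

\textup{(ii)} If $E_iv=0$, then $D_iM$ is a canonical quotient with generator of weight $s_i\gamma$, and $\iota$ is based. If also $\langle h_i,\gamma\rangle<0$, then $D_iM=0$.
\end{proposition}
\begin{proof}
For $m\ge0$, consider the infinite-dimensional module $Q=U^+/U^+E_i^{m+1}$, with generator $v'$ of $h_i$-weight $-m$. Divide $Q$ into slices by fixing the degrees in the $E_j$ for $j\ne i$. Any finite set of slices agrees with the corresponding slices of an integrable lowest weight module whose other Dynkin labels are large. By \cite[14.4.11, 20.1]{L1}, the slices are finite-dimensional $U_i$-modules, $F_i$ commutes with the other $E_j$, and the nonzero $bv'$ form a $U_i$-canonical basis of each slice.

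In (i) we have $F_iv=0$, so $M$ is a quotient of such a $Q$ by a based submodule. The quotient map commutes with $F_i$, which proves (i).

In (ii) put $m=\langle h_i,\gamma\rangle$. If $m<0$, then $\iota(v)=0$ and $D_iM=0$. Otherwise give $v'$ the weight $s_i\gamma$ and put $v''=E_i^{(m)}v'$. By \cite[14.3.2]{L1}, the map $x\mapsto xv''$ is a based embedding $U^+/U^+E_i\to Q$. So $Iv''$ is based, and by Lemma \ref{l span}, so is the submodule $K=\sum_aF_i^aIv''$. We obtain a based map $M\to Q/K$. Its image generates $Q/K$ over $U_i$, so $Q/K$ is finite-dimensional.

Maps from $Q$ to an $i$-symmetric module $V$ correspond, through the image of $v''$, to vectors in $V_\gamma$ killed by $E_i$. Such a map kills $K$ exactly when the vector is killed by $I$. Thus $Q/K$ has the universal property of $D_iM$.
\end{proof}

Consider a sequence of functors, each a $D_i$, a $\Phi$, or an arbitrary twist. Move every $\Phi$ to the right using $\Phi D_i=D_{i+1}\Phi$. The sequence is \emph{reduced} if the indices of the Demazure functors then form a reduced word in the affine symmetric group.

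\begin{corollary}\label{c reduced}
A reduced sequence takes $\one$ to a canonical quotient. Each $D_i$ in the sequence is applied to a canonical quotient whose generator is killed by $E_i$.
\end{corollary}
\begin{proof}
Twists and $\Phi$ preserve canonical quotients, and we may assume that $\Phi$ does not occur. Suppose that $D_{i_1},\ldots,D_{i_r}$ have been applied in this order, and put $z=s_{i_1}\cdots s_{i_r}$. We show by induction that the result $M$, if nonzero, is a canonical quotient whose generator has a weight $\gamma$ with $z(\gamma-\gamma')\in\sum_j\ZZ_{\ge0}\alpha_j$ for all weights $\gamma'$ of $M$. Twists do not affect this.

If $D_i$ comes next, then $z\alpha_i>0$. So $\gamma+\alpha_i$ is not a weight of $M$, and Proposition \ref{p canonical}(ii) applies. Every weight of $D_iM$ has the form $s_i(\gamma'-a\alpha_i)$ with $a\ge0$, and
\[ zs_i\bigl(s_i\gamma-s_i(\gamma'-a\alpha_i)\bigr)=z(\gamma-\gamma')+a\,z\alpha_i.\qedhere \]
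\end{proof}

\subsection{}
We now show that based filtrations can be carried through a Demazure functor.

\begin{proposition}\label{p filtration}
Let $M$ be a canonical quotient whose generator is killed by $E_i$. Suppose that $M$ has a based filtration by $i$-acyclic canonical quotients $Y_1,\ldots,Y_r$, and that for each $j$, either $E_i$ kills the generator of $Y_j$ or $D_iY_j=0$. Then $D_iM$ has a based filtration by $D_iY_1,\ldots,D_iY_r$.
\end{proposition}
\begin{proof}
Let $M_j$ be the steps of the filtration and put $V_j=U_i\,\iota(M_j)$. These are based submodules of $D_iM$, by Proposition \ref{p canonical} and Lemma \ref{l span}. There are surjections $D_iY_j\to V_j/V_{j-1}$. They are bijective because
\[ \sum_j\dim D_iY_j=\sum_j\chi_i(Y_j)=\chi_i(M)\le\dim D_iM. \]
A nonzero $D_iY_j$ now has two $U_i$-canonical bases: its own, and that of $V_j/V_{j-1}$. Both contain the nonzero images of the basis elements of $Y_j$. They agree by Lemma \ref{l span}.
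\end{proof}

\section{Modules indexed by affine words}
\label{s words}

\subsection{}
Let $2\le N\le\ell$. An \emph{$N$-word} is a function $c:\ZZ\to\ZZ\cup\{\infty\}$ that satisfies $c(j+\ell)=c(j)+N$ and takes each integer value exactly once. We identify words that differ by a constant. A position $j$ is \emph{blank} if $c(j)=\infty$, and \emph{occupied} otherwise. An occupied position $j$ is \emph{low} if $c(j)<c(i)$ for all $i>j$, and \emph{high} otherwise. Put
\[ \kappa_j(c)=\#\{i<j: c(j)<c(i)<\infty\},\qquad |c|=\kappa_1(c)+\cdots+\kappa_\ell(c). \]
The word $c$ is \emph{trivial} if $|c|=0$.

If $c(p)<c(p+1)$, there is a \emph{move} from $c$ to $cs_p$, which exchanges the entries at $p$ and $p+1$ and their translates. The functor of this move is $\theta_p$ if $p+1$ is occupied, and $D_p$ if $p+1$ is blank.

\begin{proposition}\label{p T}
Every $N$-word $c$ can be reached by moves from a trivial word. The functors of these moves form a reduced sequence. Up to isomorphism, the canonical quotient $T(c)$ that they produce from $\one$ depends only on $c$.
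\end{proposition}
\begin{proof}
For a function $f$ on $\ZZ$, put $\operatorname{Inv}f=\{(i,j):i<j,\ f(i)>f(j)\}$. Two entries exchanged by a move are never exchanged back. So sequences of moves ending at $c$ are the same as reduced words of affine permutations $z$ with $\operatorname{Inv}z\subseteq\operatorname{Inv}c$. The starting word $cz^{-1}$ is trivial exactly when $\operatorname{Inv}z$ contains all pairs of occupied positions in $\operatorname{Inv}c$.

For a large irrational $L$, replace the entry at each blank position $i$ by $L+Ni/\ell$. Let $z_L$ be the affine permutation whose values have the same relative order as the result. The sets $\operatorname{Inv}z_L$ increase with $L$ and have union $\operatorname{Inv}c$. This gives the first two assertions.

If $cz^{-1}$ is trivial and $L$ is large, then $\operatorname{Inv}z\subseteq\operatorname{Inv}z_L$, so $z_L=z'\cdot z$ is a reduced factorization. The moves for $z'$ end at a trivial word. Their functors are therefore all of the form $D_p$, and they fix $\one$. It remains to compare two reduced words of one $z_L$, and by Matsumoto's theorem we need only check braid relations.

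Functors of moves at disjoint positions commute. Now take entries $a<b<e$ in three consecutive positions, which we number $1,2,3$. Put $\eta=1$ if $e$ is finite and $\eta=0$ if not. The two ways of reversing these entries give
\begin{align*}
x_2^\eta D_1\;x_3^\eta D_2\;x_2D_1&=(x_2x_3)^\eta\,D_1D_2x_2D_1,\\
x_3D_2\;x_2^\eta D_1\;x_3^\eta D_2&=(x_2x_3)^\eta\,x_3D_2D_1D_2 .
\end{align*}
These agree by Lemmas \ref{l slide}(i) and \ref{l braid}.
\end{proof}

Clearly $\Phi T(c)\cong T(c')$, where $c'(j)=c(j-1)$.

\subsection{}
The modules $T(c)$ have the acyclicity that Proposition \ref{p filtration} requires.

\begin{proposition}\label{p properties}
Let $c$ be an $N$-word and $p$ a position.

\textup{(i)} $T(c)$ is $p$-acyclic. If $p$ is low, then its $p$-centers are nonnegative.

\textup{(ii)} $T(c)$ is nonzero, and its generator has weight $\sum_{j=1}^\ell\kappa_j(c)\epsilon_j$ mod $\delta$.

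\textup{(iii)} If $p$ is blank, then $T(c)$ is $p$-symmetric.

\textup{(iv)} If $\infty>c(p)>c(p+1)$, then $D_pT(c)=0$.
\end{proposition}
\begin{proof}
If $c$ is not trivial, it has both high and low positions. So there is a high position $q$ followed by $r\ge0$ blanks and then a low position. The entry at this low position is smaller than $c(q)$. Moving it left to position $q$ gives a word $c'$ with $|c'|=|c|-1$, and
\be\label{e step}
T(c)\cong D_{q+r}\cdots D_{q+1}\theta_qT(c').
\ee
The moving entry is low throughout. By induction, $c$ can be reached from a trivial word by moves at low positions only.

Let $\Lambda(c)$ be the sum of the $\Lambda_j$ over the high positions $j$ in one period. It is well defined up to weights orthogonal to all coroots. We claim that $e^{\Lambda(c)}T(c)$ is a generalized Demazure module. Consider a move from $c$ to $cs_p$ with $p$ low, so that $D_p$ commutes with $e^{\Lambda(c)}$. If $p+1$ is blank, then $\Lambda(cs_p)=\Lambda(c)$. If $p+1$ is occupied, then $p$ is high and $p+1$ is low in $cs_p$. In this case $\Lambda(cs_p)+\epsilon_{p+1}$ equals $\Lambda(c)$ or $\Lambda(c)+\Lambda_{p+1}$, according as $p+1$ was high or low in $c$. In every case $e^{\Lambda(cs_p)}T(cs_p)$ is a dominant twist of $D_pe^{\Lambda(c)}T(c)$, which proves the claim.

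Now (i) and the nonvanishing in (ii) follow from Proposition \ref{p gdm}. A move at $p$ exchanges $\kappa_p$ and $\kappa_{p+1}$, and then adds $1$ to $\kappa_{p+1}$ if both positions are occupied. With Proposition \ref{p canonical}(ii), this gives the weight in (ii).

For (iii), if $p+1$ is occupied, then $T(c)\cong D_pT(cs_p)$. If $p+1$ is blank, use \eqref{e step} and induct on $|c|$. When $p,p+1$ lie outside $[q,q+r+1]$ mod $\ell$, the functor $D_p$ commutes with those in \eqref{e step}. Otherwise we may take $q<p<q+r$. Then $T(c')$ and $\theta_qT(c')$ are $(p+1)$-symmetric, and we conclude from
\[ D_{q+r}\cdots D_{q+1}\,D_{p+1}\cong D_p\,D_{q+r}\cdots D_{q+1}. \]

Finally, (iv) follows from $T(c)\cong x_{p+1}D_pT(cs_p)$ and \eqref{e vanish}.
\end{proof}

Combining (i) and (iv) with Corollary \ref{c reduced} and Proposition \ref{p filtration}, we obtain

\begin{corollary}\label{c moves}
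Let $M$ come from $\one$ by a sequence that remains reduced when followed by $D_p$. Suppose that $M$ has a based filtration by modules $T(c)$, with $p$ occupied and $p+1$ occupied \textup{(}resp.\ blank\textup{)} in each $c$. Then $\theta_pM$ \textup{(}resp.\ $D_pM$\textup{)} has a based filtration by the $T(cs_p)$ for those $c$ with $c(p)<c(p+1)$.
\end{corollary}

\section{Cotransition and branching}
\label{s branching}

\subsection{}
An $N$-word $w$ is \emph{packed} if its occupied positions are $1,\ldots,N$ mod $\ell$. We then write $w=[w_1,\ldots,w_N]$. Put $\Sigma_N=\Phi D_{\ell-1}\cdots D_N$. Moving the last entry through the blanks and rotating gives
\be\label{e shift}
\Sigma_NT[w_1,\ldots,w_N]\cong T[w_N-N,w_1,\ldots,w_{N-1}].
\ee

Let $\T_N$ be the class of modules with basis that have a based filtration by modules $T(w)$, with each $w$ a packed $N$-word. By Corollary \ref{c moves},
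\be\label{e closed}
\theta_1,\ldots,\theta_{N-1}\text{ and }\Sigma_N\text{ preserve }\T_N,
\ee
provided that the whole sequence of functors applied to $\one$ is reduced. In each use of \eqref{e closed} below, this sequence differs only by twists from a sequence of moves and rotations, so it is reduced.

\begin{lemma}\label{l pass}
If $w$ is a packed $N$-word, then $\theta_1x_1^{-1}\Sigma_NT(w)\cong\theta_1\Sigma_Nx_N^{-1}T(w)$.
\end{lemma}
\begin{proof}
After removing $\Phi$ and the outer twist, the claim is
\[ D_\ell\,x_\ell^{-1}D_{\ell-1}\cdots D_NT(w)\cong D_\ell D_{\ell-1}\cdots D_N\,x_N^{-1}T(w). \]
For $N\le p<\ell$, the module $D_{p-1}\cdots D_NT(w)$ is $T(c)$ for a word $c$ in which $p+1$ is blank. It is $(p+1)$-symmetric by Proposition \ref{p properties}(iii). Apply Lemma \ref{l slide}(ii) with $i=\ell-1,\ell-2,\ldots,N$ in turn.
\end{proof}

\subsection{}
Here is the cotransition rule.

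\begin{proposition}\label{p cotransition}
Let $w$ be a packed $N$-word in which $N$ is low and $\kappa_N(w)>0$. Then $x_N^{-1}T(w)\in\T_N$.
\end{proposition}
\begin{proof}
We induct on $|w|$. If $w_p>w_{p+1}$ for some $1\le p\le N-2$, then $x_N^{-1}T(w)\cong\theta_px_N^{-1}T(ws_p)$, and $ws_p$ satisfies the hypotheses. So we are done by \eqref{e closed}.

Otherwise $w_1<\cdots<w_{N-1}$. Since $\kappa_N(w)>0$, some $w_i$ exceeds $w_N$, so $w_{N-1}>w_N$. Put $w'=ws_{N-1}$. Then $x_N^{-1}T(w)\cong D_{N-1}T(w')$, and $N-1$ is low in $w'$. By Propositions \ref{p properties}(i) and \ref{p canonical}(ii), $T(w')$ embeds in this module by a based map. The quotient $Y$ is a canonical quotient, and
\[ Y\cong\theta_{N-1}x_{N-1}^{-1}T(w') \]
by Lemma \ref{l coker}. It suffices to show $Y\in\T_N$.

If $\kappa_{N-1}(w')=0$, then the generator of $x_{N-1}^{-1}T(w')$ has negative $h_{N-1}$-weight and is killed by $E_{N-1}$. So $Y=0$.

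If $\kappa_{N-1}(w')>0$, put $w''=[w'_N,w'_1+N,\ldots,w'_{N-1}+N]$. Then $T(w')\cong\Sigma_N^{N-1}T(w'')$ by \eqref{e shift}. The word $w''$ satisfies the hypotheses and $|w''|=|w|-1$, so $x_N^{-1}T(w'')\in\T_N$. For $1\le p\le N-2$ we have $\theta_{p+1}x_{p+1}^{-1}\Sigma_N\cong\Sigma_N\theta_px_p^{-1}$. With Lemma \ref{l pass}, this gives
\[ Y\cong\Sigma_N^{N-2}\theta_1x_1^{-1}\Sigma_NT(w'')\cong\Sigma_N^{N-2}\theta_1\Sigma_N\,x_N^{-1}T(w''). \]
Here $\Sigma_N^{N-2}\theta_1\Sigma_N$ is a sequence of moves and rotations from $w''$ to $w$. So the last module is a canonical quotient, and it lies in $\T_N$ by \eqref{e closed}. Being isomorphic canonical quotients, it and $Y$ admit a based isomorphism.
\end{proof}

\subsection{}
We can now turn a blank position into an occupied one.

\begin{theorem}\label{t branching}
If $N<\ell$, then $\T_N\subseteq\T_{N+1}$.
\end{theorem}
\begin{proof}
We show by induction on $|w|$ that $T(w)\in\T_{N+1}$ for each packed $N$-word $w$. This is clear if $w$ is trivial. If $w_p>w_{p+1}$ for some $1\le p<N$, then $T(w)\cong\theta_pT(ws_p)$ lies in $\T_{N+1}$ by \eqref{e closed}.

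So suppose that $w_1<\cdots<w_N$ and that $w$ is not trivial. Then $w_N>w_1+N$. Put $w'=[w_2,\ldots,w_N,w_1+N]$. In $w'$, the position $N$ is low and $w'_{N-1}>w'_N$. Since $|w'|=|w|$, the case just treated gives $T(w')\in\T_{N+1}$.

By Proposition \ref{p cotransition}, $x_N^{-1}T(w')$ has a based filtration by modules $T(w'')$ with $w''$ a packed $N$-word. The sum of the $\epsilon$-coordinates of a weight is constant on a canonical quotient, so $|w''|=|w|-1$ by Proposition \ref{p properties}(ii). Induction gives $x_N^{-1}T(w')\in\T_{N+1}$, and hence $\theta_Nx_N^{-1}T(w')\in\T_{N+1}$.

As $N$ is low in $w'$, Lemma \ref{l coker} gives an exact sequence
\[ 0\to T(w')\to D_NT(w')\to\theta_Nx_N^{-1}T(w')\to0. \]
The first map is based and the last term is a canonical quotient, so $D_NT(w')\in\T_{N+1}$. Finally,
\[ T(w)\cong\Sigma_NT(w')=\Sigma_{N+1}D_NT(w')\in\T_{N+1}.\qedhere \]
\end{proof}

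\begin{example}
The module $T[2,1]$ has character $x_2$, so $T[-1,2]\cong\Sigma_2T[2,1]$ has character $x_3+\cdots+x_\ell+tx_1$. The proof gives it the submodule $\Sigma_3T[2,1,3]$, of character $x_3$, and the quotient $\Sigma_3T[1,3,2]$, of character $x_4+\cdots+x_\ell+tx_1$.
\end{example}

\section{Catalan modules}
\label{s Catalan}

\subsection{}
In this section partitions have size at most $n$, and $1\le k\le n$. A \emph{root ideal} is a subset $\Psi$ of $\Delta^+=\{(i,j):1\le i<j\le\ell\}$ closed under decreasing $i$ and increasing $j$. For a partition $\mu$ with $r$ parts, padded with zeros, the \emph{Catalan function} is
\[ H(\Psi;\mu)=\prod_{(i,j)\in\Psi}(1-tR_{ij})^{-1}s_\mu, \]
where the $R_{ij}$ are raising operators. Pairs with $j>r$ have no effect, so nothing is lost by using length $\ell$. The Hall--Littlewood polynomial $H_\mu$ is $H(\Delta^+;\mu)$. For $\lambda_1\le k$, the \emph{$k$-Schur function} is
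\[ s^{(k)}_\lambda=H(\Delta^k(\lambda);\lambda),\qquad\Delta^k(\lambda)=\{(i,j)\in\Delta^+:j-i>k-\lambda_i\}. \]
This agrees with the definitions by $k$-split polynomials and by strong tableaux \cite{BMPS1,BMPS2}.

Put $a_i=\#\{j:i\le j\le\ell,\ (i,j)\notin\Psi\}$, and define
\be\label{e Catalan}
M(\Psi;\mu)=D_{w_0}\,O(\mu_1,a_1)\cdots O(\mu_r,a_r)\,\one,\qquad O(m,a)=x_1^m\Phi D_{\ell-1}\cdots D_a .
\ee
We have $e^{m\Lambda_0}O(m,a)=\Phi D_{\ell-1}\cdots D_a\,e^{m\Lambda_0}$. Since $\mu$ is a partition, it follows that $e^{\mu_1\Lambda_0}M(\Psi;\mu)$ is a generalized Demazure module. The character of $M(\Psi;\mu)$ is thus computed by replacing each $D_i$ with $d_i$ in \eqref{e Catalan}. The rotation theorem \cite[Theorem 2.3]{BMP} states that this operator expression equals the Catalan function:
\be\label{e character}
\ch M(\Psi;\mu)=H(\Psi;\mu)(x_1,\ldots,x_\ell;t).
\ee

Write $M_\mu=M(\Delta^+;\mu)$ and $A^k_\lambda=M(\Delta^k(\lambda);\lambda)$. For $i\le r$ we have $a_i=1$ in the first case and $a_i=k+1-\lambda_i$ in the second. Call a module \emph{symmetric} if it is $i$-symmetric for $1\le i<\ell$. On symmetric modules, $D_{w_0}x_1^m\Phi$ agrees with $G_m:=D_{\ell-1}\cdots D_1x_1^m\Phi$. Hence
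\be\label{e HL}
M_\mu\cong G_{\mu_1}\cdots G_{\mu_r}\one .
\ee
The word of $G_m$ is a reduced word for a translation in the extended affine symmetric group, and lengths add on powers of a translation. So the sequence \eqref{e HL} is reduced, and $M_\mu$ is a canonical quotient with generator of weight $|\mu|\epsilon_\ell$ mod $\delta$.

\begin{proposition}\label{p submodule}
$M(\Psi;\mu)$ is isomorphic to a based submodule of $M_\mu$. If the sequence \eqref{e Catalan} is reduced, then the embedding is a based map.
\end{proposition}
\begin{proof}
The sequence for $\Psi$ is obtained from that for $\Delta^+$ by omitting some Demazure functors. By Proposition \ref{p gdm}, the intermediate modules for $\Psi$ therefore embed in the modules $M_{(\mu_j,\ldots,\mu_r)}$, and each $D_i$ acts by taking the $U_i$-span there. Taking $U_i$-spans preserves based submodules, by Proposition \ref{p canonical}(i) and Lemma \ref{l span}. So does each embedding $x_1^m\Phi M_\nu\to G_mM_\nu=M_{(m,\nu)}$, by Proposition \ref{p canonical}(ii). If \eqref{e Catalan} is reduced, then the uniqueness in Lemma \ref{l span} shows, one step at a time, that the inherited basis is the basis of the canonical quotient.
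\end{proof}

\subsection{}
A packed word is \emph{increasing} if $w_1<\cdots<w_N$. The bijection below is the familiar one between $k$-bounded partitions and affine Grassmannian permutations \cite{LM}.

\begin{proposition}\label{p atom}
Let $N=k+1$. There is a bijection $\lambda\mapsto w(\lambda)$ from partitions with $\lambda_1\le k$ to increasing packed $N$-words $w$ with $|w|\le n$, such that $|w(\lambda)|=|\lambda|$ and
\[ A^k_\lambda\cong D_{w_0}T(w(\lambda)). \]
The sequences defining both sides are reduced.
\end{proposition}
\begin{proof}
In an increasing word $w$, the high positions are those $i$ with $w_i>w_1+N$. Let $m(w)$ be their number. Given $m\ge1$ with $m(w)\le m\le k$, put $a=N-m$. Then $O'(m):=\Sigma_N\theta_{N-1}\cdots\theta_a$ is a sequence of moves and a rotation from $w$ to
\[ \tilde w=[w_a-N,w_1,\ldots,w_{a-1},w_{a+1},\ldots,w_N]. \]
This word is increasing because $a$ is low in $w$. It has $m(\tilde w)=m$ and $|\tilde w|=|w|+m$. Conversely, a nontrivial increasing $\tilde w$ arises from exactly one pair $(w,m)$, where $w$ is found by sorting $\tilde w_2,\ldots,\tilde w_N,\tilde w_1+N$. Iterating gives the bijection, with
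\[ T(w(\lambda))\cong O'(\lambda_1)\cdots O'(\lambda_r)\one. \]

The affine permutation $z$ of these moves satisfies $\operatorname{Inv}z\subseteq\operatorname{Inv}w(\lambda)$, so $z(1)<\cdots<z(\ell)$. The sequence therefore stays reduced when followed by $D_{w_0}$. The sequence for $A^k_\lambda$ differs from it only in its twists.

It remains to move these twists. Say that a functor $\Xi$ \emph{absorbs} $D_q$ if $\Xi D_q\cong\Xi$. The functor
\[ \Xi=D_{w_0}O(\lambda_1,a_1)\cdots O(\lambda_{j-1},a_{j-1}) \]
absorbs $D_q$ for $a_j<q<\ell$. Indeed, $a_1\le\cdots\le a_j$, and the braid relations show that $O(m,a)$ commutes with $D_q$ for $a<q<\ell$. Put $m=\lambda_j$ and $a=a_j=N-m$. Then each $\Xi\Phi x_\ell^s$ absorbs $D_a,\ldots,D_{\ell-2}$, and
\[ \Xi\,O'(m)=\Xi\Phi\,D_{\ell-1}\cdots D_N\,x_ND_{N-1}\cdots x_{a+1}D_a . \]
Suppose that the leftmost twist among these Demazure functors appears as $D_px_pD_{p-1}$. We may insert $D_{p-1}$ immediately to the left of this $D_p$, since it commutes outward and is absorbed. By Lemma \ref{l slide}(i), we may then replace $D_px_p$ by $x_{p+1}D_p$, and afterwards remove the inserted functor. Repeating this brings each of the $m$ twists to the front as $x_\ell$. As $\Phi x_\ell=tx_1\Phi$, we get $\Xi\,O'(m)\cong\Xi\,O(m,a)$. Apply this for $j=r,r-1,\ldots,1$.
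\end{proof}

\subsection{}
We can now prove the $U^+$-module form of the main theorem. The use of $G_k$ in part (ii) follows the proof of \cite[Theorem 4.1]{BMPS2}.

\begin{theorem}\label{t based}
\textup{(i)} If $k<n$, then $A^k_\lambda$ has a based filtration by modules $A^{k+1}_\nu$.

\textup{(ii)} If $\mu_1\le k$, then $M_\mu$ has a based filtration by modules $A^k_\lambda$.
\end{theorem}
\begin{proof}
(i) Put $N=k+2$. By Theorem \ref{t branching}, $T(w(\lambda))$ has a based filtration by modules $T(w)$, with $w$ a packed $N$-word and $|w|=|\lambda|$. We apply $D_{w_0}$ along a reduced word with three stages. The whole sequence is reduced by Proposition \ref{p atom}.

The first stage is the longest permutation of the positions $N+1,\ldots,\ell$. For $N<i<\ell$, each $T(w)$ is $i$-symmetric, and its generator has $h_i$-weight $0$ and so is killed by $E_i$. By Proposition \ref{p filtration}, this stage leaves the subquotients unchanged.

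The second stage moves the $N$ occupied positions to the right through all the blanks. Corollary \ref{c moves} applies to each step.

The third stage is the longest permutation of the last $N$ positions, which we renumber $1,\ldots,N$. We have $\theta_p\cdots\theta_{N-1}=x_{p+1}\cdots x_N\,D_p\cdots D_{N-1}$, and this twist commutes with $D_{p+1},\ldots,D_{N-1}$. So up to a final twist, the third stage is
\[ (\theta_{N-1})(\theta_{N-2}\theta_{N-1})\cdots(\theta_1\cdots\theta_{N-1}), \]
and Corollary \ref{c moves} applies again. Every pair of entries is exchanged, so only the subquotients with $w$ increasing survive. Thus $A^k_\lambda$ has a based filtration by the canonical quotients $D_{w_0}T(w)$ with $w$ increasing. These are modules $A^{k+1}_\nu$, by Proposition \ref{p atom}.

(ii) We induct on the number of parts of $\mu$, the empty partition being trivial. By (i) we may assume $k=\mu_1$. Then $M_\mu\cong G_kM_{(\mu_2,\ldots,\mu_r)}$, and $M_{(\mu_2,\ldots,\mu_r)}$ has a based filtration by modules $A^k_\lambda$.

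The sequences $G_kD_{w_0}$ and $D_{w_0}O(k,1)$ are related by braid relations. So $G_kA^k_\lambda\cong A^k_{(k,\lambda)}$, and the sequence for $G_kA^k_\lambda$ is reduced. Each Demazure functor in $G_k$ is applied to an acyclic module, since $e^{k\Lambda_0}A^k_\lambda$ is a generalized Demazure module. Now apply Proposition \ref{p filtration}.
\end{proof}

\section{Cellular subquotients of the coinvariants}
\label{s Hecke}

\subsection{}
We recall the setting of \cite{B1,B2}. Let $\fH$ be the Hecke algebra of $\Sn$, and let $\eH$ be the extended affine Hecke algebra of $GL_n$, with Kazhdan--Lusztig basis $\{C'_w\}$. Let $\pi$ be the generator of length zero with $\pi s_i=s_{i+1}\pi$, and grade $\eH$ by the power of $\pi$. The subalgebra $\pH$ generated by $\fH$ and $\pi$ is spanned by part of the basis. So is $\R=\pH e^+$, where $e^+$ is the basis element for the longest element of $\Sn$. At $u=1$, $\R$ becomes the polynomial ring in $y_1,\ldots,y_n$.

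A submodule is \emph{cellular} if it is spanned by basis elements, and similarly for quotients and filtrations. The \emph{cells} are the left cells for $\fH$; each affords an irreducible $\fH$-module. Two cellular subquotients are \emph{copies} of each other if some bijection between their bases is a homogeneous isomorphism of $\pH$-modules. These notions depend only on structure constants, so we may extend scalars from $\ZZ[u^{\pm1}]$ to $\QQ(u)$.

For $\mu\vdash n$, the Specht module of shape $\mu$ occurs once in degree $n(\mu)$ of the polynomial ring. The Garsia--Procesi module is the quotient by the largest homogeneous $\Sn$-stable ideal that misses this copy, and its Frobenius series is $t^{n(\mu)}H_\mu(x;t^{-1})$ \cite{GP,BG}. By \cite{B2}, it is the specialization of a cellular quotient $\R_\mu$ of $\R$. The cells of $\R_{1^n}$ are labeled by the standard tableaux, with degree equal to cocharge, and those of $\R_\mu$ by the $\mu$-catabolizable ones.

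\subsection{}
We pass from $U$ to $\eH$ through the affine Schur algebra \cite{L2,SV}. For $\nu\in\ZZ_{\ge0}^\ell$ with sum $n$, let $P_\nu$ be the span of those $C'_w\in\eH e^+$ whose left descent set contains the simple reflections of the Young subgroup for $\nu$. Then $P=\bigoplus_\nu P_\nu$ is the left ideal of the affine Schur algebra generated by the idempotent $v=e^+\in P_{(0,\ldots,0,n)}$. It is therefore a $U$-module of level zero. Put $\omega=(1^n,0^{\ell-n})$, so that $P_\omega=\eH e^+$.

We use the following standard facts. If necessary, we first twist the identification by the automorphism $s_i\mapsto s_{n-i}$, $\pi\mapsto\pi^{-1}$ of $\eH$, which permutes the $C'_w$.
\begin{itemize}
\item[(a)] On each $P_\nu$, the operators $E_i,F_i$ with $i\ne0$ act by left multiplication by elements of $\fH$, and $E_0$ acts by an element of $\fH\pi\fH$.
\item[(b)] On $P_\omega$, the operators $F_iE_i$ with $1\le i<n$ act as the generators $C'_s$ of $\fH$, and $(E_nE_{n+1}\cdots E_{\ell-1})(E_{n-1}\cdots E_1E_0)$ acts as $\pi$.
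\item[(c)] The map $U^+\to P$, $x\mapsto xv$, is based \cite[Theorem 4.1]{SV}.
\end{itemize}
Let $P^+\subseteq P$ be the span of the basis elements that come from $\R$. Give the degree $d$ part of $P_\nu$ the weight $\sum_j\nu_j\epsilon_j+d\delta$.

\begin{lemma}\label{l transfer}
For $\mu\vdash n$, there is a based surjection of $U^+$-modules $P^+\to M_\mu$ sending $v$ to the generator.
\end{lemma}
\begin{proof}
By (a), $U^+v\subseteq P^+$. Since $F_iv=0$ for $i\ne0$, each degree of $U^+v$ is a polynomial representation of quantum $\mathfrak{gl}_\ell$. Its weight space for $\omega$ contains $e^+$ and is $\pH$-stable by (b), so it is all of $\R$. A polynomial representation of degree $n\le\ell$ is generated by this weight space. Hence $U^+v=P^+$.

By (c), it remains to show that if $b\in\B$ kills $v$, then it kills the generator of $M_\mu$. The image of that generator under $b$ is a basis element or zero, so we may check this at $u=1$. There $P^+$ and $M_\mu$ become graded modules for $\mathfrak{sl}_\ell[z]$, the Lie algebra generated by all the $E_i$ and the $F_i$ with $i\ne0$. Each has polynomial weights and is generated by a vector of weight $n\epsilon_\ell$. So each is a quotient of the global Weyl module with this lowest weight, which is $\operatorname{Sym}^n(\CC^\ell\otimes\CC[z])$ \cite{FL}. This module and $P^+$ have the same graded character, as both correspond to $\CC[y_1,\ldots,y_n]$ under Schur--Weyl duality. Thus $P^+$ specializes to the global Weyl module, and the claim follows.
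\end{proof}

For a symmetric based subquotient $M$ of $M_\mu$, let $M^\omega$ be the sum of its weight spaces with weight $\omega$ mod $\delta$. Maps between symmetric modules commute with the $F_i$ for $i\ne0$. So by (b) and Lemma \ref{l transfer}, $M^\omega$ is a cellular subquotient of $\R$, and a based isomorphism between two such modules $M$ makes the corresponding $M^\omega$ copies of each other. By Schur--Weyl duality, the Frobenius series of $M^\omega$ is obtained from $\ch M$ by inverting $t$ and multiplying by a power of $t$.

\subsection{}
We come to the main results.

\begin{theorem}\label{t Catalan}
For every root ideal $\Psi$ and every $\mu\vdash n$, the space $M(\Psi;\mu)^\omega$ is a cellular submodule of $\R_\mu$ with Frobenius series $t^{n(\mu)}H(\Psi;\mu)(x;t^{-1})$.
\end{theorem}
\begin{proof}
The coefficient of $s_{(n)}$ in $H_\mu$ is $t^{n(\mu)}$. So by \eqref{e character}, the cellular quotient $M_\mu^\omega$ of $\R$ has Frobenius series $t^{n(\mu)}H_\mu(x;t^{-1})$. At $u=1$, its kernel is a homogeneous $\Sn$-stable ideal missing the Specht module of shape $\mu$ in degree $n(\mu)$. This ideal is contained in the Garsia--Procesi ideal and has the same codimension, so the two are equal. A cellular submodule is determined by its specialization, hence $M_\mu^\omega=\R_\mu$. Now apply Proposition \ref{p submodule} and \eqref{e character}.
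\end{proof}

For $\lambda\vdash n$ and $\lambda_1\le k\le n$, define the \emph{$k$-atom} to be the cellular submodule
\[ \A^k_\lambda:=(A^k_\lambda)^\omega\subseteq\R_\lambda . \]
Its Frobenius series is $t^{n(\lambda)}s^{(k)}_\lambda(x;t^{-1})$. In particular $\A^1_{1^n}=\R_{1^n}$, and $\A^n_\lambda$ is a single cell.

\begin{theorem}\label{t main}
\textup{(i)} If $\mu\vdash n$ and $\mu_1\le k\le n$, then $\R_\mu$ has a filtration by cellular submodules whose subquotients are copies of $k$-atoms.

\textup{(ii)} If $k<n$, then every $k$-atom has a filtration by cellular submodules whose subquotients are copies of $(k+1)$-atoms.
\end{theorem}
\begin{proof}
By Propositions \ref{p submodule} and \ref{p atom}, the basis that $A^k_\lambda$ inherits from $M_\lambda$ is its basis as a canonical quotient. The filtrations in Theorem \ref{t based} are filtrations of symmetric modules with symmetric subquotients. Working upward from the bottom, we see that each step is stable under the $F_i$ for $i\ne0$, and so is symmetric. Apply $M\mapsto M^\omega$.
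\end{proof}

The \emph{cyclage graph} of a cellular subquotient has the cells as its vertices, with an edge from $\Gamma$ to $\Gamma'$ if $\pi$ takes some basis element in $\Gamma$ into $\Gamma'$. For $\R_{1^n}$, these edges are the cocyclages of standard tableaux \cite{B2}. Copies have isomorphic cyclage graphs, by an isomorphism that preserves shapes and shifts cocharge by a constant.

\begin{corollary}\label{c cyclage}
Let $\mu\vdash n$. The set of $\mu$-catabolizable standard tableaux has partitions $\Pi_k$, for $\mu_1\le k\le n$, with the following properties.

\textup{(i)} $\Pi_{k+1}$ refines $\Pi_k$, and $\Pi_n$ consists of singletons.

\textup{(ii)} The cyclage graph on each block of $\Pi_k$ is isomorphic to that of some $\A^k_\lambda$, preserving shapes. The block has a unique tableau of largest cocharge, and $\lambda$ is its shape.

\textup{(iii)} If $\mathcal C_k$ is the set of these distinguished tableaux, then
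\[ H_\mu=\sum_{T\in\mathcal C_k}t^{\,n(\mu)-\operatorname{cocharge}(T)}\,s^{(k)}_{\operatorname{sh}(T)}. \]
\end{corollary}
\begin{proof}
Take the filtration of Theorem \ref{t main}(i) for $k=\mu_1$, and refine it repeatedly using part (ii) of that theorem. The statements about cocharge follow by comparing Frobenius series, since $s^{(k)}_\lambda\equiv s_\lambda$ mod $t$.
\end{proof}

\begin{example}
For $n=4$ and $k=2$ we have $H_{1111}=s^{(2)}_{1111}+(t^2+t^3)s^{(2)}_{211}+t^4s^{(2)}_{22}$. Writing each cell of $\R_{1^4}$ as its shape with its degree as a subscript, the blocks are
\[ \{(4)_0,(31)_1,(22)_2\},\quad\{(31)_2,(211)_3\},\quad\{(31)_3,(211)_4\},\quad\{(22)_4,(211)_5,(1111)_6\}. \]
The middle two are copies of $\A^2_{211}$.
\end{example}

\begin{remark}
By the factorization theorem for the lowest two-sided cell (see \cite{B3}), the basis of $\R$ consists of the basis elements that survive in $\R_{1^n}$, multiplied by Schur polynomials in the Bernstein generators. Filtering by the degree of the Schur polynomial gives a descending cellular filtration of $\R$ by copies of $\R_{1^n}$. Theorem \ref{t main} therefore decomposes the $W$-graph version of the whole polynomial ring into $k$-atoms, for every $k$.
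\end{remark}

\section{Future work}

The proof of Proposition \ref{p submodule} builds the basis of $M(\Psi;\mu)$ from crystal strings, just as the katabolizable tableaux are built in \cite{BMP}. We expect the tableaux labeling $M(\Psi;\mu)^\omega$ to be the images of those tableaux under Lascoux's standardization, but we have not proved this. It would also be good to have a direct rule that takes a standard tableau to its block in $\Pi_k$, and to know whether these partitions are unique.

It is conjectured in \cite{BMPS2} that $H(\Psi;\mu)$ is $k$-Schur positive whenever $\mu_i+a_i\le k+1$ for all $i$. We ask whether $M(\Psi;\mu)^\omega$ has a cellular filtration by copies of $k$-atoms under the same hypothesis. Theorem \ref{t branching} lets the number of occupied positions grow along a sequence of functors. The general case would need a way to let it shrink.

\begin{thebibliography}{BMPS2}

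\bibitem[APW]{APW} H. H. Andersen, P. Polo, and K. Wen, Representations of quantum algebras, \emph{Invent. Math.} \textbf{104} (1991).

\bibitem[BG]{BG} N. Bergeron and A. M. Garsia, On certain spaces of harmonic polynomials, \emph{Contemp. Math.} \textbf{138} (1992).

\bibitem[B1]{B1} J. Blasiak, $W$-graph versions of tensoring with the $\Sn$ defining representation, arXiv:0809.4810.

\bibitem[B2]{B2} J. Blasiak, Cyclage, catabolism, and the affine Hecke algebra, arXiv:1001.1569.

\bibitem[B3]{B3} J. Blasiak, A factorization theorem for affine Kazhdan--Lusztig basis elements, arXiv:0908.0340.

\bibitem[BMP]{BMP} J. Blasiak, J. Morse, and A. Pun, Demazure crystals and the Schur positivity of Catalan functions, \emph{Invent. Math.} \textbf{236} (2024); arXiv:2007.04952.

\bibitem[BMPS1]{BMPS1} J. Blasiak, J. Morse, A. Pun, and D. Summers, Catalan functions and $k$-Schur positivity, \emph{J. Amer. Math. Soc.} \textbf{32} (2019); arXiv:1804.03701.

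\bibitem[BMPS2]{BMPS2} J. Blasiak, J. Morse, A. Pun, and D. Summers, $k$-Schur expansions of Catalan functions, \emph{Adv. Math.} \textbf{371} (2020); arXiv:1811.02490.

\bibitem[C]{C} L.-C. Chen, \emph{Skew-linked partitions and a representation-theoretic model for $k$-Schur functions}, Ph.D. thesis, U.C. Berkeley, 2010.

\bibitem[FL]{FL} B. Feigin and S. Loktev, Multi-dimensional Weyl modules and symmetric functions, \emph{Comm. Math. Phys.} \textbf{251} (2004).

\bibitem[GP]{GP} A. M. Garsia and C. Procesi, On certain graded $S_n$-modules and the $q$-Kostka polynomials, \emph{Adv. Math.} \textbf{94} (1992).

\bibitem[J1]{J1} A. Joseph, On the Demazure character formula, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{18} (1985).

\bibitem[J2]{J2} A. Joseph, A decomposition theorem for Demazure crystals, \emph{J. Algebra} \textbf{265} (2003).

\bibitem[Kas]{Kas} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, \emph{Duke Math. J.} \textbf{71} (1993).

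\bibitem[Kat]{Kato} S. Kato, Categorification of $k$-Schur functions and refined Macdonald positivity, arXiv:2505.23202.

\bibitem[Kn]{Kn} A. Knutson, Schubert polynomials, pipe dreams, equivariant classes, and a co-transition formula, arXiv:1909.13777.

\bibitem[KP]{KP} W. Kra\'skiewicz and P. Pragacz, Schubert functors and Schubert polynomials, \emph{European J. Combin.} \textbf{25} (2004).

\bibitem[LaLiM]{LaLiM} V. Lakshmibai, P. Littelmann, and P. Magyar, Standard monomial theory for Bott--Samelson varieties, \emph{Compositio Math.} \textbf{130} (2002).

\bibitem[LLM]{LLM} L. Lapointe, A. Lascoux, and J. Morse, Tableau atoms and a new Macdonald positivity conjecture, \emph{Duke Math. J.} \textbf{116} (2003); arXiv:math/0008073.

\bibitem[LM]{LM} L. Lapointe and J. Morse, Tableaux on $k+1$-cores, reduced words for affine permutations, and $k$-Schur expansions, \emph{J. Combin. Theory Ser. A} \textbf{112} (2005).

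\bibitem[L1]{L1} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[L2]{L2} G. Lusztig, Aperiodicity in quantum affine $\mathfrak{gl}_n$, \emph{Asian J. Math.} \textbf{3} (1999).

\bibitem[M]{M} P. Magyar, Schubert polynomials and Bott--Samelson varieties, \emph{Comment. Math. Helv.} \textbf{73} (1998).

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, Geometric construction of the global base of the quantum modified algebra of $\widehat{\mathfrak{gl}}_n$, \emph{Transform. Groups} \textbf{5} (2000); arXiv:math/9903018.

\bibitem[SW]{SW} M. Shimozono and J. Weyman, Graded characters of modules supported in the closure of a nilpotent conjugacy class, \emph{European J. Combin.} \textbf{21} (2000).

\end{thebibliography}

\end{document}
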